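\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\bt}{\bar{\tau}}
\newcommand{\bTh}{\bar{\Theta}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}

\title[Dihedral covers and $\QQ$-divisors]{Dihedral covers and $\QQ$-divisors:\\
a short proof of the structure theorem}
\author{Claude}
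\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Catanese and Perroni
which constructs a dihedral cover of a smooth variety from building data.
We first collect the data into one $\QQ$-divisor on the intermediate double
cover. The dihedral cover is then obtained by extracting a root of one explicit
rational function, and its eigensheaves by rounding down.
The argument also brings out two hypotheses which are tacit in the original
statement, and in the last section we show by examples that they cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Branched coverings are a classical source of algebraic varieties, and they are
most useful when they can be written down from data on the base.
For Galois covers with abelian group such a description goes back to
Comessatti \cite{Com} and was completed by Pardini \cite{Par}.
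A normal cyclic cover of degree $n$, for instance, is governed by reduced
divisors $D_1,\dots,D_{n-1}$ and by a divisor class $L$ with
$nL\equiv\sum_k kD_k$, and these data also decide whether it is irreducible
\cite[Theorem 1.1]{Cat}.

The next groups to consider are the dihedral groups $D_n$, of order $2n$.
A $D_n$-cover $\pi\colon X\to Y$ is a cyclic cover $p\colon X\to Z$ of degree
$n$ followed by a double cover $q\colon Z\to Y$.
Tokunaga \cite{Tok94} used this factorization to give existence criteria in
terms of divisors on $Z$, working with function fields and treating odd and
even $n$ separately (see also \cite[\S1]{Tok11} and \cite[\S5.1]{BT}).
Flat $D_3$-covers were studied by Easton \cite{Eas} and Tonini \cite{Ton}.
For every $n$, Catanese and Perroni \cite[Theorem 5.6]{CP} proved a structure
theorem which also describes $\pi_*\Oh_X$. Their building data are the double
cover $Z$, divisors $D_k$ on $Z$, and divisorial sheaves $\sF_i$ on $Z$.

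In \cite{CP} the scheme $X$ is the spectrum of $\bigoplus_i\sF_i$.
The product is written in local generators on the smooth locus of $Z$. It then
has to be glued, extended over the singular locus, and matched with the
involution of $Z$. Finally, normality and irreducibility are imported from the
structure theorem for cyclic covers. Mohajer's extension to metabelian groups
\cite{Moh} uses the same construction.

Here we avoid all of these steps. Write $\sF_1=\Oh_Z(A)$, denote the involution
of $Z$ by a bar, and put
$$
\Theta=A+\sum_{k=1}^{n-1}\frac kn D_k .
$$
The relations among the building data say that
$$
\sF_i\cong\Oh_Z(\fl{i\Theta}),\qquad n\Theta\equiv0,\qquad \Theta+\bTh\equiv 0 .
$$
From the last two equivalences we write down rational functions $f,g$ with
$\bar g=g$ and $f\bar f=g^n$, and we let $X$ be the normalization of $x^n=f$,
with the action $\s(x)=\z x$, $\tau(x)=g/x$. No algebra structure has to be
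built, and $X$ is normal by definition. We use no structure theorem for cyclic
or abelian covers, and no result of \cite{CP}.

Several ingredients are known. The description of the eigensheaves by rounding
down is that of Esnault and Viehweg \cite[\S3]{EV} (compare Demazure
\cite{Dem}); we include its brief proof. The action $x\mapsto g/x$ is that of
\cite[Proposition 5.2]{CP}. Normalizing in a Kummer extension of $\CC(Z)$ is
Tokunaga's method, and our two formulae for $f$ are close to those behind his
criteria; in particular, the choice $g=1$ for odd $n$ appears in
\cite[\S1]{Tok11}. What we add is the direct passage, through $\Theta$, from
the data of \cite{CP} to the pair $(f,g)$.

The statement in \cite{CP} needs two qualifications, because read literally it
has counterexamples. For even $n$, two of the isomorphisms in the data must be
compatible with the involution; we prove that this condition is necessary and
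sufficient for the cover to exist. Moreover, the ``only if'' half of the
irreducibility criterion needs the invertible functions on $Z$ to be constant,
as they are when $Z$ is a complete variety. Everything else is proved for an
arbitrary smooth $Y$.

Section 2 contains the notation and two lemmas, and Section 3 the theorem and
its proof. In Section 4 we prove the converse and uniqueness, show that the
condition for even $n$ is usually automatic, and give the counterexamples.

\section{Generalities on dihedral covers and their function fields}

We work over $\CC$. Throughout, $Y$ is a smooth irreducible variety and
$n\geq2$ (for $n=1$ one just takes $X=Z$). We set $\z=\exp(2\pi\sqrt{-1}/n)$ and
$$
D_n=\langle\s,\tau\mid \s^n=\tau^2=(\s\tau)^2=1\rangle .
$$
An automorphism and its action on functions are denoted by the same letter.

\begin{defin}
A {\bf $D_n$-cover} of $Y$ is a finite morphism $\pi\colon X\to Y$ of degree
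$2n$, where $X$ is a normal, possibly disconnected, scheme with an action of
$D_n$ such that $X/D_n=Y$.
\end{defin}

\subsection{Divisors on a double cover}\label{double}
Let $\sB$ be a reduced effective divisor on $Y$, and let $\sL$ be a line bundle
with an isomorphism $\sL^{\otimes2}\cong\Oh_Y(-\sB)$. They define a double cover
$$
q\colon Z=\spec(\Oh_Y\oplus\sL)\to Y ,
$$
with involution $\bt$. Locally $Z$ is the hypersurface $z^2=b$, with $b$ a
reduced equation of $\sB$. So $Z$ is smooth in codimension one, and hence normal.

Let $K$ be the ring of rational functions on $Z$. It is a field, except that
$K=\CC(Y)\times\CC(Y)$ when $Z=Y\sqcup Y$. We write $K^*$ for its group of
units, $(s)$ for the divisor of $s\in K^*$, and a bar for the action of $\bt$ on
functions and on divisors.

A {\bf divisorial sheaf} is a reflexive sheaf of rank one. We use the standard
dictionary \cite[Appendix to \S1]{Reid}. Every divisorial sheaf is isomorphic to
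$\Oh_Z(A)=\{s\mid (s)+A\geq0\}\subset K$ for some Weil divisor $A$. One has
$(\Oh_Z(A)\otimes\Oh_Z(A'))^{**}=\Oh_Z(A+A')$. The isomorphisms
$\Oh_Z(A)\to\Oh_Z(A')$ are the multiplications by the $s\in K^*$ with
$(s)=A-A'$. We abbreviate $(\sF\otimes\Oh_Z(A))^{**}$ to $\sF(A)$.

For $\QQ$-divisors, $\Theta\equiv\Theta'$ means that $\Theta-\Theta'=(s)$ for
some $s\in K^*$; in particular the difference has integer coefficients.
A $\QQ$-divisor $\Theta$ such that $n\Theta$ has integer coefficients can be
written uniquely as
\begin{equation}\label{Theta}
\Theta=A+\sum_{k=1}^{n-1}\frac kn D_k ,
\end{equation}
where $A=\fl{\Theta}$ and the $D_k$ are reduced effective divisors without
common components. Put
$$
\e^k_{ij}=\Big\lfloor\frac{(i+j)k}{n}\Big\rfloor-\Big\lfloor\frac{ik}{n}\Big\rfloor
-\Big\lfloor\frac{jk}{n}\Big\rfloor\in\{0,1\},
\qquad D_{i,j}=\sum_{k=1}^{n-1}\e^k_{ij}D_k .
$$
Since $\fl{i\Theta}=iA+\sum_k\fl{ik/n}D_k$, we have
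\begin{equation}\label{floor}
\fl{i\Theta}+\fl{j\Theta}=\fl{(i+j)\Theta}-D_{i,j}.
\end{equation}

\subsection{Extracting a root}
For $f\in K^*$ let $E=K[x]/(x^n-f)$, a product of fields, and let $\s$ be the
$K$-automorphism $x\mapsto\z x$. We denote by $p\colon X_f\to Z$ the
normalization of $Z$ in $E$. It is a finite morphism and $X_f$ is normal.

\begin{lemma}\label{root}
Let $\Theta=\frac1n(f)$. For every $i\in\ZZ$, the $\z^i$-eigensheaf of $\s$ in
$p_*\Oh_{X_f}$ is $\Oh_Z(\fl{i\Theta})\,x^i$.
\end{lemma}

\begin{proof}
The $\z^i$-eigenspace in $E$ is $Kx^i$. An element $sx^i$ is integral over
$\Oh_Z$ if and only if its $n$-th power $s^nf^i\in K$ is. As $Z$ is normal, this
means $n(s)+i(f)\geq0$, that is, $(s)+\fl{i\Theta}\geq0$.
\end{proof}

\begin{defin}
A {\bf dihedral pair} is a pair $f,g\in K^*$ with $\bar g=g$ and $f\bar f=g^n$.
\end{defin}

\begin{lemma}\label{action}
If $(f,g)$ is a dihedral pair, then $\bt$ extends to $E$ by $\tau(x)=g/x$, and
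$\s,\tau$ make $q\circ p\colon X_f\to Y$ a $D_n$-cover.
\end{lemma}

\begin{proof}
The extension exists because $(g/x)^n=g^n/f=\bar f$. Since $\bar g=g$, both
$\tau\colon x\mapsto g/x$ and $\s\tau\colon x\mapsto\z^{-1}g/x$ are involutions.
Hence $D_n$ acts on $E$, with invariants $K^{\bt}=\CC(Y)$. So it acts on $X_f$,
which is the normalization of $Y$ in $E$, and the quotient is $Y$.
\end{proof}

\section{Structure of $D_n$-covers}

\begin{defin}\label{data}
A set of {\bf building data} on $Y$ consists of the following.
\begin{itemize}
\item[a)] A line bundle $\sL$ and a reduced effective divisor $\sB$ with
$\sL^{\otimes2}\cong\Oh_Y(-\sB)$, defining $q\colon Z\to Y$.
\item[b)] Reduced effective Weil divisors $D_1,\dots,D_{n-1}$ on $Z$, without
common components, such that $\bar D_k=D_{n-k}$.
\item[c)] Divisorial sheaves $\sF_1,\dots,\sF_{n-1}$ on $Z$, flat over $Y$, such
that $\bt^*\sF_i\cong\sF_{n-i}$ and
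\begin{equation}\label{rel}
(\sF_i\otimes\sF_j)^{**}\cong\sF_{i+j}(-D_{i,j}),\qquad 1\leq i,j\leq n-1 .
\end{equation}
Here indices are taken modulo $n$, and $\sF_0=\Oh_Z$.
\end{itemize}
A $D_n$-cover {\bf has these building data} if $X/\langle\s\rangle=Z$, with
$\tau$ inducing $\bt$, if $\sF_i$ is isomorphic to the $\z^i$-eigensheaf of $\s$
in $p_*\Oh_X$, and if the product of functions induces isomorphisms \eqref{rel}.
\end{defin}

Put $D=\sum_kD_k$. Since $\e^k_{1,n-1}=1$ for all $k$, the case $(1,n-1)$ of
\eqref{rel} reads
\begin{equation}\label{norm}
(\sF_1\otimes\bt^*\sF_1)^{**}\cong\Oh_Z(-D).
\end{equation}
The involution $\bt$ acts on both sides: on the left by exchanging the factors,
on the right as on rational functions. For $n=2m$ we shall need the following
condition.
\begin{itemize}
\item[d)] The isomorphism $\lambda\colon\sF_m\to\bt^*\sF_m$ can be chosen with
$\bt^*\lambda\circ\lambda=\mathrm{id}$, and the isomorphism \eqref{norm} can be
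chosen to commute with $\bt$.
\end{itemize}

\begin{theo}[Structure of $D_n$-covers]\label{main}
Let building data a), b), c) be given on the smooth variety $Y$.
\begin{itemize}
\item[(i)] If $n$ is odd, or if $n$ is even and d) holds, then the data give rise
to a $D_n$-cover $\pi\colon X\to Y$, with $X$ normal, having these building data.
For even $n$, condition d) is also necessary for such a cover to exist.
\item[(ii)] The morphism $\pi$ is flat, and
$$
\pi_*\Oh_X\cong\Oh_Y\oplus\sL\oplus\bigoplus_{i=1}^{n-1}q_*\sF_i .
$$
\item[(iii)] Suppose that $Z$ is irreducible, and let $\varkappa$ be the greatest
common divisor of $n$ and of the $k$ with $D_k\neq0$. Then $X$ is irreducible if
$\varkappa=1$, or more generally if the divisor class
$$
T=\frac n\varkappa\,\sF_1+\sum_{k=1}^{n-1}\frac k\varkappa\,D_k
$$
has order exactly $\varkappa$. The converse holds when
$H^0(Z,\Oh_Z^*)=\CC^*$, in particular when $Y$ is complete.
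\end{itemize}
\end{theo}

We first compare this statement with \cite[Theorem 5.6]{CP}.

\begin{rem}
{\bf 1.} The data are the same. In \cite{CP} only the $D_k$ and $\sF_i$ with
index at most $n/2$ are listed, the others being their images under $\bt$.
The number $\e^k_{ij}$ is defined there as the carry which occurs when $ik$ and
$jk$ are added modulo $n$, and this is our formula.

\smallskip
\noindent{\bf 2.} The criterion (iii) is phrased in \cite{CP} as a criterion for
$X$ to be a normal variety. As a scheme $X$ is always normal, so the issue is
irreducibility. We have also corrected two misprints: the sum in (ii) must run up
to $n-1$ for the rank to be $2n$, and the sign in $T$ must be a plus because
$n\sF_1\equiv-\sum_kkD_k$.

\smallskip
\noindent{\bf 3.} Condition d) is not stated in \cite{CP}. It is used in the
proof there, when generators with $e_{n-i}=\bt^*e_i$ are chosen and their product
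is taken to be compatible with $\bt$. Neither d) nor the hypothesis on units in
(iii) can be dropped, by Examples \ref{dicyclic} and \ref{affine}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf 1.} \emph{The $\QQ$-divisor.}
Choose $A$ with $\sF_1\cong\Oh_Z(A)$ and define $\Theta$ by \eqref{Theta}.
Comparing \eqref{rel} with \eqref{floor} for $j=1$, we get by induction
$\sF_i\cong\Oh_Z(\fl{i\Theta})$ for $1\leq i\leq n$. The case $i=n$ and
\eqref{norm} give, respectively,
\begin{equation}\label{two}
n\Theta\equiv0,\qquad\Theta+\bTh=A+\bar A+D\equiv0 ,
\end{equation}
where the equality comes from $\bar D_k=D_{n-k}$.

It now suffices to find a dihedral pair $(f,g)$ with $\frac1n(f)\equiv\Theta$.
Indeed, after changing $A$ within its class we then have $\frac1n(f)=\Theta$.
By Lemma \ref{action}, $X=X_f$ is a $D_n$-cover. By Lemma \ref{root} its
eigensheaves are the $\sF_i$, and by \eqref{floor} their product induces
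\eqref{rel}.

\smallskip
\noindent{\bf 2.} \emph{The dihedral pair.}

\noindent\underline{$n=2m+1$.}
By \eqref{two} there is $f_0\in K^*$ with $(f_0)=n\Theta$. Take
$$
f=(f_0/\bar f_0)^{m+1},\qquad g=1 .
$$
Then $f\bar f=1$, and by \eqref{two}
$$
\tfrac1n(f)=(m+1)(\Theta-\bTh)\equiv(2m+2)\Theta=\Theta+n\Theta\equiv\Theta .
$$

\noindent\underline{$n=2m$.}
The two isomorphisms in d) are multiplications by functions $h,g\in K^*$ with
$$
(h)=\fl{m\Theta}-\fl{m\bTh},\quad h\bar h=1,\qquad
(g)=\Theta+\bTh,\quad\bar g=g .
$$
The fractional part $\frac12\sum_{k\text{ odd}}D_k$ of $m\Theta$ is invariant
under $\bt$, so $(h)=m(\Theta-\bTh)$. Take
$$
f=h\,g^m .
$$
Then $f\bar f=g^n$ and $(f)=m(\Theta-\bTh)+m(\Theta+\bTh)=n\Theta$.

Conversely, on any cover with the given data, $\tau$ is an involution of the
algebra $p_*\Oh_X$ which exchanges $\sF_i$ and $\sF_{n-i}$. Its restriction to
$\sF_m$ and the map $s\otimes\bt^*t\mapsto s\,\tau(t)$ are the isomorphisms
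required in d). This proves (i).

\smallskip
\noindent{\bf 3.} \emph{Flatness.}
Apply $q_*$ to the eigensheaf decomposition
$p_*\Oh_X\cong\bigoplus_{i=0}^{n-1}\sF_i$. This gives the formula in (ii), and
all the summands are flat over $Y$ by a) and c).

\smallskip
\noindent{\bf 4.} \emph{Irreducibility.}
Now $K$ is a field containing $\CC$. Hence $x^n-f$, and so $X$, is reducible if
and only if $f$ is an $\ell$-th power in $K$ for some prime $\ell\mid n$
\cite[VI, Theorem 9.1]{Lang}. If $f=s^\ell$, then $\frac n\ell\Theta=(s)\equiv0$.
Conversely, if $\frac n\ell\Theta=(s)$, then $f/s^\ell$ is a unit on $Z$, and $f$
is an $\ell$-th power provided that the units are constant.

So $X$ is irreducible if $\Theta$ has order exactly $n$ modulo $\equiv$, and the
converse holds when the units are constant. Finally, $j\Theta$ has integer
coefficients exactly when $n/\varkappa$ divides $j$, and
$\frac n\varkappa\Theta$ represents $T$. Therefore the order of $\Theta$ is
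$n/\varkappa$ times the order of $T$, and (iii) follows.
\end{proof}

\begin{rem}
The construction is natural, in that it depends only on the data and on the
isomorphisms in c) and d). Replacing $A$ by $A+(s)$ merely multiplies $x$ by
$(s/\bar s)^{m+1}$ for odd $n$, and by $s$ for even $n$. Notice also that the
first criterion in step 4, in terms of $f$, is valid whatever the units of $Z$ are.
\end{rem}

\section{Complements and examples}

Nothing in this section is needed for the proof of Theorem \ref{main}.

\subsection{The converse and uniqueness}
The same argument recovers the converse of the theorem
\cite[Proposition 5.3]{CP}.

\begin{prop}
Every flat $D_n$-cover of $Y$ has building data. If $H^0(Z,\Oh_Z^*)=\CC^*$, the
data determine the cover up to isomorphism and up to replacing $\tau$ by some
$\s^j\tau$.
\end{prop}

\begin{proof}
The quotient $Z=X/\langle\s\rangle$ is normal, and $q_*\Oh_Z$ is a direct summand
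of $\pi_*\Oh_X$, so $Z$ is as in a). By Kummer theory $X=X_f$ for some $f\in K^*$,
with $\s(x)=\z x$. The function $g=x\,\tau(x)$ is fixed by $\s$ and $\tau$, and
$g^n=f\bar f$. So the action is that of Lemma \ref{action}.

Write $\Theta=\frac1n(f)$ in the form \eqref{Theta}, and put
$\sF_i=\Oh_Z(\fl{i\Theta})$. From $\bTh\equiv-\Theta$ and $n\Theta\equiv0$ we get
$\bar D_k=D_{n-k}$ and $\bt^*\sF_i\cong\sF_{n-i}$. Lemma \ref{root} and
\eqref{floor} give \eqref{rel}, and the $q_*\sF_i$ are flat, being summands of
$\pi_*\Oh_X$.

For uniqueness, note that $\sum_{i=1}^{n-1}D_{i,1}=\sum_kkD_k$. Thus the
eigensheaves and their products determine the $D_k$ and the class of $A$, hence
the class of $\Theta$. If $(f',g')$ defines a cover with the same data, we can
therefore multiply $x'$ by an element of $K^*$ so that $(f')=(f)$. As the units
are constant, we can even arrange $f'=f$. Then $g'/g$ is an $n$-th root of unity,
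so $\tau'=\s^j\tau$ for some $j$.
\end{proof}

\subsection{The condition for even $n$}
On a complete variety with $Z$ irreducible, d) can fail only if $q$ is \'etale or
if $D_{n/2}$ contains the whole ramification divisor of $q$.

\begin{prop}
Let $n=2m$ and $H^0(Z,\Oh_Z^*)=\CC^*$. If some component $R$ of the ramification
divisor of $q$ is not contained in $D_m$, then d) follows from a), b), c).
\end{prop}

\begin{proof}
By c) there are $h,g\in K^*$ with $(h)=m(\Theta-\bTh)$ and $(g)=\Theta+\bTh$.
The functions $h\bar h$ and $\bar g/g$ have zero divisor, so they are constant.
Hence $\bar g=\pm g$, and after rescaling $h$ we have $h\bar h=1$.

Since $\bar R=R$, condition b) shows that $R$ lies in no $D_k$ with $k\neq m$.
So $R$ has an integer coefficient in $\Theta$, and $g$ has even order along $R$.
An anti-invariant function is $z$ times a function on $Y$, and has odd order
along $R$. Therefore $\bar g=g$.
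\end{proof}

\begin{example}\label{dicyclic}
Let $n=2m\geq4$, and let $q\colon Z=\PP^1\to Y=\PP^1$ be the map $z\mapsto z^2$.
Put
$$
f=z^m\,\frac{z-1}{z+1},\qquad
\Theta=\tfrac1n(f)=\tfrac12\big([0]-[\infty]\big)+\tfrac1n\big([1]-[-1]\big).
$$
Then $D_1=[1]$, $D_{n-1}=[-1]$, $D_m=[0]+[\infty]$, and $\Theta+\bTh=(z)$.
These divisors and the line bundles $\sF_i=\Oh_Z(\fl{i\Theta})$ satisfy b) and
c), with $\varkappa=1$. The first half of d) holds too, since $\sF_m$ is the
sheaf of a multiple of the invariant divisor $[0]$.

However, every function with divisor $\Theta+\bTh$ is a constant multiple of $z$,
and so is anti-invariant. Thus d) fails, and no $D_n$-cover has these data.
One can also see this directly. The only cyclic cover of $Z$ with these data is
$X_f$. The lifts of $\bt$ to it are the maps $x\mapsto cz/x$ with $c^n=(-1)^m$,
and the square of each of them is $x\mapsto-x$. So $X_f\to Y$ is Galois with
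dicyclic group; for $n=4$ this is the quaternion group.
\end{example}

\subsection{Non-constant units}
When $Z$ has non-constant units, the isomorphism classes of the data need not
decide whether $X$ is irreducible.

\begin{example}\label{affine}
Let $q\colon Z=\CC^*\to Y=\CC$ be the map $z\mapsto z+z^{-1}$, so that
$\bar z=z^{-1}$. Take $D_k=0$ and $\sF_i=\Oh_Z$ for all $k$ and $i$. Then
$\varkappa=n$ and $T$ is trivial. Both $(z,1)$ and $(1,1)$ are dihedral pairs
whose covers have these building data. The first cover is the irreducible curve
$x^n=z$, while the second consists of $n$ disjoint copies of $Z$.
\end{example}

\end{document}
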